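\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cay}{\mathrm{Cay}}
\newcommand{\be}{\mathbf{e}}

\begin{document}
\title{Weakly distance-regular digraphs of valency four\\ with one type of arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all commutative weakly distance-regular digraphs of valency $4$ that have one type of arcs and girth at least $3$. Apart from the coclique extensions of circuits there are exactly five, of orders $15$, $24$, $27$, $27$ and $81$. This extends the classification of Yang, Lv and Wang from valency $3$ to valency $4$, and settles the case of this valency not covered by Fan, Wang and Yang.
\end{abstract}

\section{Introduction}

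Let $\Gamma$ be a finite, simple, strongly connected digraph with vertex set $V\Gamma$. Paths may repeat vertices. Write $\partial(x,y)$ for the distance from $x$ to $y$, and call $(\partial(x,y),\partial(y,x))$ the \emph{two way distance}. The pairs with a given two way distance form a \emph{relation}. If these relations form an association scheme \cite{BI}, then $\Gamma$ is \emph{weakly distance-regular}, and it is \emph{commutative} if the scheme is. The \emph{girth} $g$ is the least length of a circuit. We say that $\Gamma$ has \emph{one type of arcs} if every arc has two way distance $(1,g-1)$. For $g\geq3$, let $p=p^{(2,g-2)}_{(1,g-1),(1,g-1)}$ be the number of paths of length $2$ joining a pair with two way distance $(2,g-2)$.

Weakly distance-regular digraphs of valency $2$ were classified in \cite{WS,S}, and the commutative ones of valency $3$ in \cite{S,W,YLW1,YLW2}. The last step, due to Yang, Lv and Wang \cite{YLW2}, was the case of one type of arcs. For valency $k>3$ and one type of arcs, Fan, Wang and Yang \cite{FWY} classified the commutative digraphs with $p\geq k-2$. Hirasaka \cite{H99,H00} treated primitive commutative schemes with a non-symmetric relation of valency at most $4$. We classify the digraphs of valency $4$ with no assumption on $p$ or on primitivity.

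\begin{thm}\label{main}
A digraph of valency $4$ and girth $g\geq3$ is commutative weakly distance-regular with one type of arcs if and only if it is isomorphic to one of the following.
\begin{itemize}
\item[\rm(i)] $\Cay(\Z_g\times\Z_4,\{(1,0),(1,1),(1,2),(1,3)\})$.
\item[\rm(ii)] $\Cay(\Z_3\times\Z_5,\{(1,1),(1,2),(1,3),(1,4)\})$.
\item[\rm(iii)] $\Cay(G_{24},\{y,xy^4,xy^5,x^2y^6\})$, where $G_{24}=\langle x,y\mid x^3=y^8=1,\ yxy^{-1}=x^{-1}\rangle$.
\item[\rm(iv)] $\Cay(G_{27},\{(\pm1,0,2),(0,\pm1,2)\})$, where the Heisenberg group $G_{27}$ is $\Z_3^3$ with the product $(a,b,c)(a',b',c')=(a+a',b+b',c+c'+ab'-a'b)$.
\item[\rm(v)] $\Cay(\Z_3^4/\langle\mathbf1\rangle,\{\be_1,\be_2,\be_3,\be_4\})$.
\item[\rm(vi)] $\Cay(\Z_3^4,\{\be_1,\be_2,\be_3,\be_4\})$.
\end{itemize}
Here the $\be_i$ are the unit vectors and $\mathbf1$ is their sum.
\end{thm}

\begin{cor}
A commutative weakly distance-regular digraph of valency $4$ with one type of arcs and girth at least $5$ is a coclique extension of a circuit.
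\end{cor}

For $g=2$, one type of arcs means that $\Gamma$ is a distance-regular graph; see \cite{BK} for valency $4$. Digraphs of valency $4$ that are non-commutative or have several types of arcs are not classified here.

From now on $\Gamma$ is commutative weakly distance-regular of valency $4$ and girth $g\geq3$, with one type of arcs. We identify a relation $R$ with its $(0,1)$-matrix. Its transpose is $R^*$, its valency is $k_R$, and its two way distance is $(\alpha(R),\beta(R))$. For $1\le i<g$, let $A_i$ be the relation with two way distance $(i,g-i)$, and put $A=A_1$. We write $R\in M$ if $R$ has nonzero coefficient in the matrix $M$. A relation of valency $1$ is \emph{thin}; it is a permutation of $V\Gamma$, and multiplication by it permutes the relations. Put $\langle M,M'\rangle=\mathrm{tr}(MM'^*)/|V\Gamma|$ and $\|M\|^2=\langle M,M\rangle$. Then $\|R\|^2=k_R$ and $\langle LM,M'\rangle=\langle M,L^*M'\rangle$, and commutativity gives $\|LM\|=\|LM^*\|$.

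\begin{lemma}\label{basic}
Let $R,S$ be relations and let $M$ be a sum of relations.
\begin{itemize}
\item[\rm(i)] If $R$ has coefficient $\mu$ in $AM$, then $4\mid\mu k_R$.
\item[\rm(ii)] If $SS^*$ has an off-diagonal entry equal to $k_S$, then $S$ is singular and no entry of $S^2$ equals $1$.
\end{itemize}
\end{lemma}
\begin{proof}
For (i), $\mu k_R=\langle A,RM^*\rangle$. In (ii), since $SS^*=S^*S$, every vertex shares both its row and its column of $S$ with another vertex.
\end{proof}

We check that the listed digraphs have the required properties. For (i) and (ii) see \cite{FWY}. In (iii), let $T=\{y^2\}$ and $C=x^2y\langle y^2\rangle$. In the group ring,
\[
A=TA^*,\qquad A^2=4T+A+TA+C,\qquad AC=CA=\textstyle\sum_jT^jA,\qquad C^2=4\sum_jT^j .
\]
In (iv), let $T=\{(0,0,1)\}$, $Q=TA$ and $C=\{(\pm1,\pm1,0)\}$. The sets $T^j,T^jA,T^jC$ are the orbits of the automorphism $(a,b,c)\mapsto(-b,a,c)$, and
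\[
Q^2=4I+Q+(T+T^2)C,\qquad QC=CQ=(T+T^2)(Q+C).
\]
In (v) and (vi), take the orbits of the group of coordinate permutations. In each case the sets define a commutative scheme, and Table 1 shows that different sets have different two way distances.

\vspace{2ex}
\noindent\textbf{Outline of the proof of Theorem \ref{main}.} For valency $4$, \cite[Theorem 1.1]{FWY} states that if $p\geq2$, then $\Gamma$ is as in (i) or (ii). \emph{We therefore assume $p=1$ in the rest of the paper.}

In Section 2 we suppose that $A^2$ contains no thin relation, and obtain (v) and (vi).

In Section 3 we suppose that $A^2$ contains a thin relation $T$. We bound the order of $T$ in Lemma \ref{order}, and then obtain (iii) and (iv).

In Section 4 we prove Lemma \ref{order}. The idea is that two neighbouring relations must still have different two way distances after multiplication by any power of $T$. If $T$ has large order, this requires more kinds of geodesics than valency $4$ permits.

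\section{$A^2$ contains no thin relation}

Throughout this section no thin relation occurs in $A^2$.

\begin{lemma}
One of the following holds, where $X$ and $Y$ are $(0,1)$-matrices.
\begin{itemize}
\item[\rm C1)] $A^2=A_2+3X$ and $k_{A_2}=k_X=4$.
\item[\rm C2)] $A^2=A_2+2X$, $k_{A_2}=4$ and $AA^*=4I+Y$.
\end{itemize}
\end{lemma}
\begin{proof}
Write $A^2=\sum\mu_RR$ and $\mu_Rk_R=4b_R$. The $b_R$ are integers with sum $4$, and $4\sum\mu_Rb_R=\|AA^*\|^2\geq16+12$. If $\mu_R=4$, then $k_R\geq2$ vertices have the same in-neighbours, contrary to Lemma \ref{basic} (ii) and $p=1$. If $\mu_R=3$, then $b_R=3$ and C1 holds. Otherwise $\sum\mu_Rb_R\leq7$, and equality gives C2.
\end{proof}

\subsection{The case C1}

\begin{prop}\label{pC1}
The case {\rm C1} does not occur.
\end{prop}
\begin{proof}
Let $y_1,\dots,y_4$ be the out-neighbours of $x$. Label $X(x)=\{z_j\}$ and $A_2(x)=\{u_i\}$ so that the out-neighbours of $y_i$ are $u_i$ and the $z_j$ with $j\neq i$. Thus two vertices with a common in-neighbour have exactly two common out-neighbours, hence exactly two common in-neighbours. So the fourth in-neighbour of $z_j$ has an arc to every $u_i$ with $i\neq j$.

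It follows that $X(x)\cup A_2(x)$ is a class of the equivalence relation generated by $A^*A=AA^*$. The classes have size $8$ and the arcs permute them cyclically. For $l\geq2$, the paths of length $l$ from a vertex reach a whole class. If $g\geq4$, then $z_1$, like $u_1$, has a path of length $g-2$ to $x$, which is impossible. If $g=3$, there are three classes, and the seven other vertices in the class of $x$ have two way distance $(3,3)$ from $x$. But exactly six of them share an in-neighbour with $x$, a contradiction.
\end{proof}

\subsection{The case C2}

Call a path \emph{straight} if the ends of each subpath of length $2$ lie in $A_2$, and \emph{bent} otherwise. Straight paths are the $(g-2)$-chains of \cite{YLW2}, modelled on \cite{H99,H00}. Each arc has one straight continuation in each direction, so straight paths run along circuits of length $g$. Let $P_i$ count the straight paths of length $i$. Then $P_i=A_i$ for $1\le i<g$, and $P_g=4I$. For $i\leq g$, every path of length $i$ joining a pair in $P_i$ is straight.

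Let $y_1,\dots,y_4$ be the out-neighbours of $x$. Let $(x,y_i,z_{ii})$ be straight, and for $i\neq j$ let $z_{ij}$ be the common out-neighbour of $y_i$ and $y_j$. For the end $w$ of a bent path of length $3$ from $x$, define a graph $G_w$ on $\{1,2,3,4\}$: it has the edge $ij$ if $z_{ij}\to w$, and a loop at $i$ if $z_{ii}\to w$. We ignore isolated vertices. Let $L_r$ denote a path with $r$ edges and a loop at one end.

\begin{lemma}\label{cube}
Every component of every $G_w$ is a triangle or $L_1$.
\end{lemma}
\begin{proof}
The degree of $i$, with a loop counted once, is $(A^2)_{y_iw}\leq2$. Since $A_2A=AA_2$, there are as many loops as vertices of degree $1$. No component is a single loop. None is a single edge, because an arc has only one straight continuation backwards. A loopless path and a path with two loops would therefore need five vertices together, so neither occurs. Hence every component is a triangle, a quadrangle or some $L_r$.

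The shape of $G_w$ is determined by $(XA)_{xw}$ and $(A_2A)_{xw}$. By Lemma \ref{basic} (i), the number of $w$ with a given shape among $L_2$, $L_3$ and the triangle is divisible by $4$. Two graphs $G_w$ share at most one edge. So there is at most one quadrangle, and there is no $L_3$, since $L_3$ contains one of the three perfect matchings. Two edges, or an edge and a loop, that meet at a vertex lie in exactly one $G_w$. Counting the twelve pairs of adjacent edges, we find that either there are four triangles and the lemma holds, or one of two cases occurs.

Below, $\theta$ and $\eta$ are the eigenvalues of $A$ and $A_2$ on a common eigenvector, and $r=|\theta|^2\leq16$.

\textbf{Case 1.} Twelve of the graphs are $L_2$.

These use all pairs of a loop and an incident edge. So $A_2A=P_3+W$, $XA=2W$ and $A^3=P_3+5W$, where $W$ is a $(0,1)$-matrix with row sum $12$.

If $g=3$, then $A^3=5AA^*-16I$. The real cube root of $\theta^3$ is a zero of $(u-4)(u^2-u-4)$, so $r\in\{16,(9\pm\sqrt{17})/2\}$. Conjugate values have equal multiplicities, so the mean of $r$ exceeds $4=\|A\|^2$, a contradiction.

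Let $g\geq4$. Then $\|A_2A\|^2=16$, $\|A^3\|^2=304$ and $\langle A_2A,A^3\rangle=64$. From $AY=A^2A^*-4A$ we get $\|AY\|^2=144$ and $\langle A_2A^*,AY\rangle=48$. Hence $\|3A_2A^*-AY\|=0$. Thus $|\eta|=|r-4|/3$ if $r\neq0$, while $|\eta|\leq|r-4|$ if $r=0$. The means of $|\eta|^2(16-r)$ and $(r-4)^2(16-r)$ are $64-16$ and $192-144$, which are equal. Therefore
\[
(r,|\eta|)\in\{(0,4),(4,0),(16,4)\}.
\]
It follows that $\|A_2^2\|^2=64$, so all nonzero entries of $A_2^2$ equal $4$. For $g\geq5$ the coefficient of $A_4$ would be $1$. So $g=4$ and $4A^*=5A_2A-A^3$, which gives $\theta^4=-16$ when $r=4$. Now $\mathrm{Re}\,\theta^2=0$ unless $r=16$. By $\mathrm{tr}A^2=0$ and the Perron--Frobenius theorem, $\Gamma$ has period $4$. Then $Y$ and $A_2^2-4I$ are both multiples of the relation $(4,4)$, which would have valency both $12$ and $3$.

\textbf{Case 2.} Eight of the graphs are $L_2$ and one is a quadrangle.

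The quadrangle belongs to $w=R(x)$ for a thin relation $R\neq I$. We have $X=RA^*+X'$, where the relation $X'$ of valency $2$ corresponds to the two diagonals. Each $L_2$ has one side and one diagonal, and these graphs use all eight arcs leaving $X'(x)$. The remaining graphs are four copies of $L_1$, each containing one side. Hence
\[
A_2A=P_3+RY,\qquad X'A\leq RY\ \text{ entrywise}.
\]
Put $M_1=X'^*A_2$ and $M_2=X'^*RA^*$. Both have row sum $8$, and $M_2\leq Y$. The matrix $M_1$ is also supported on $Y$, because its diagonal is zero and $\langle M_1,AA^*\rangle=\langle A_2A,X'A\rangle=8$. Moreover
\[
\langle M_1,M_2\rangle=\langle R^{-1}P_3+Y,\,X'X'^*\rangle .
\]
The relations in $X'X'^*$ have valency at most $2$, and those in $Y$ have valency at least $4$.

If $\langle M_1,M_2\rangle\neq0$, then $g=3$ and $RX'=X'$. So $R^2=I$, and $A_2A=4I+Y$ gives $RY=Y$. On an eigenvector with $R=-1$, both $X'$ and $Y$ vanish. Then $|\theta|=2$ and $\theta^2=-\bar\theta$, a contradiction.

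So $M_1$ has at most four nonzero entries in each row, each at most $2$. Thus $16=\|M_1\|^2=\langle X'X'^*,A_2A_2^*\rangle$, and $A_2A_2^*$ has an off-diagonal entry $4$. By Lemma \ref{basic} (ii), $g=4$ and $\eta=0$ on some eigenvector. There $A_2A=A^*+RY$ gives $r=(r-4)^2$, and $A^2=A_2+2X$ shows that $r/2$ is an algebraic integer. But $r/2$ has minimal polynomial $u^2-\frac92u+4$.
\end{proof}

\begin{prop}\label{pC2}
If {\rm C2} holds, then $\Gamma$ is as in Theorem {\rm\ref{main} (v)} or {\rm(vi)}.
\end{prop}
\begin{proof}
We introduce coordinates, much as rectagraphs are covered by hypercubes \cite[Section 4.3]{BCN}. A \emph{frame} $(x;y_1,\dots,y_4)$ is a \emph{base} vertex with an ordering of its out-neighbours. Let $\sigma_i$ send this frame to $(y_i;z_{i1},\dots,z_{i4})$. For distinct $i,j,l$, Lemma \ref{cube} says that $z_{ij},z_{il},z_{jl}$ have a common out-neighbour. It also says that the common out-neighbour of $z_{ii}$ and $z_{ij}$ is the straight continuation of $(y_j,z_{ij})$. Hence $\sigma_i\sigma_j=\sigma_j\sigma_i$. As $\sigma_i^g$ preserves the base of every frame and commutes with each $\sigma_j$, it is the identity.

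Fix a frame $\phi$ at $x$, and let $f(u)$ be the base of $\sigma_1^{u_1}\cdots\sigma_4^{u_4}\phi$. Paths from $x$ correspond to words in $1,2,3,4$, and straight paths to constant words. A path ends at $f(u)$, where its \emph{content} $u$ counts the letters. Call $u$ bent if it has at least two nonzero coordinates.

Suppose $g\geq4$. Choose $\phi$ and a shortest bent closed path, of length $L$ and content $v$ with $v_1\geq\dots\geq v_4$. Then $g<L\leq2g$. By minimality, if $0\leq u\leq v$ and both $u$ and $v-u$ are bent, then $f(u)$ has two way distance $(\sum u_i,L-\sum u_i)$ from $x$.

Assume $v_3>0$. Unless $v=(v_1,1,1,0)$, the last remark applies to $(1,1,1,0)$ and $(2,1,0,0)$. This is impossible, since their graphs $G_w$ have different shapes. If $v=(v_1,1,1,0)$, then $v_1=g-1$. So $A$ has coefficient $2$ in $A^2$, and hence in $AA^*$, which is again impossible. Thus every shortest bent closed path uses only two letters.

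Now $(x,f(v_1\be_1))$ lies in $P_{v_1}$ and its reverse lies in $P_{v_2}$. So $g\mid L$, and we may take $v=(g,g,0,0)$. Then $f(3,1,0,0)$ and $f(2,2,0,0)$ are in the same relation to $x$. So the latter is also reached by a straight path of length $3$ followed by an arc. This gives a closed path with content $3\be_i+\be_j+(g-2)(\be_h+\be_l)$, where $h\neq l$. It uses only two letters, so one coordinate exceeds $g$. Subtracting $g$ from that coordinate contradicts minimality.

Hence $g=3$, and $f$ is defined on $\Z_3^4$. Send a symmetric polynomial $\sum s_u\xi^u$ in four variables to the matrix whose $(x,w)$-entry is $\sum_{f(u)=w}s_u$, computed with any frame at $x$. This is a ring homomorphism sending the power sums to the $P_i$. So the image of $\xi_1\xi_2\xi_3\xi_4$ is a thin relation $R$, and $f(u+\mathbf1)=R(f(u))$.

Every $u\notin\langle\mathbf1\rangle$ is congruent modulo $\langle\mathbf1\rangle$ to some $\pm\be_i$ or $\be_i\pm\be_j$ with $i\neq j$. None of $A,A^*,X,Y$ contains a thin relation, so $f(u)\neq x$. As this holds for every frame, $f$ induces an isomorphism from (v) if $R=I$, and from (vi) otherwise.
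\end{proof}

\section{$A^2$ contains a thin relation}

Let $T\in A^2$ be thin, of order $m\geq2$. Its coefficient is $4$, so $A=TA^*$. By Lemma \ref{basic} (ii), no thin relation other than $I$ fixes $A$. In particular the relations $T^jA$ $(0\leq j<m)$ are distinct, and $T$ is the only thin relation in $A^2$. All out-neighbours of $T(x)$ are in the relation $TA$ to $x$, and $x\to y\to z$ implies $z\to T(y)$. Hence
\begin{equation}\label{beta}
\beta(TA)=\beta(T)-1,\qquad \beta(R)\leq\beta(T)\quad\text{for }R\in A^2 .
\end{equation}

We attach an undirected graph to $\Gamma$. Put $\tau=\left(\begin{smallmatrix}0&I\\T&0\end{smallmatrix}\right)$, and write $R$ also for $\left(\begin{smallmatrix}R&0\\0&R\end{smallmatrix}\right)$. The matrices $R$ and $\tau R$ form a commutative scheme on two copies of $V\Gamma$, and $\tau^2=T$. The relation $B=\tau^{-1}A$ is symmetric, and defines a bipartite graph $\Delta$ of valency $4$. Let $\mathcal R$ be the set of relations occurring in powers of $B$, and let $H$ be the cyclic group $\langle\tau\rangle\cap\mathcal R$.

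Write $[x,y]$ for the relation containing $(x,y)$. For $R=[x,y]\in\mathcal R$, let $N(R)$ be the multiset of the four relations $[x,y']$ with $y'$ adjacent to $y$ in $\Delta$. By commutativity, it is also the multiset of the $[x',y]$ with $x'$ adjacent to $x$. We have
\begin{equation}\label{val}
k_R\cdot(\text{multiplicity of $S$ in }N(R))=k_S\cdot(\text{multiplicity of $R$ in }N(S)).
\end{equation}
Joining $R$ to the members of $N(R)$ makes $\mathcal R$ a connected bipartite graph, the \emph{diagram} (cf.\ \cite{DKP}). Let $d$ be its distance function. The \emph{length} $|R|=d(I,R)$ is the distance in $\Delta$ of a pair in $R$. Transposition and multiplication by elements of $H$ are automorphisms of the diagram, and they preserve multiplicities.

\begin{lemma}\label{order}
We have $m\leq4$.
\end{lemma}

This is proved in Section 4. The next argument is that of Yamazaki \cite[Lemma 2.8]{Y}; see also \cite{DKP}.

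\begin{lemma}\label{cherry}
Suppose that $S$ is the only relation of length $t\geq1$ and that $N(S)=\{S^-,\tau S,\tau^{-1}S,E\}$, where the last three are distinct and have length $t+1$. Then $T^2S^-=S^-$, or $T^2S=S$, or $TE=E$, or $E=\tau^3S$ and $T^3S=S$.
\end{lemma}
\begin{proof}
Let $[x,y]=S$, and take neighbours $x'$ of $x$ and $y'$ of $y$ with $[x',y]=\tau S$ and $[x,y']=\tau^{-1}S$. The relation $S$ occurs once in $N(\tau S)$, namely for the neighbour of $y$ nearer to $x$. So $[x',y']\neq S$, and $[x',y']$ lies in both $\{\tau S^-,TS,\tau E\}$ and $\{\tau^{-1}S^-,T^{-1}S,\tau^{-1}E\}$. The assertion follows because $S^-,S,E$ are symmetric and $k_{S^-}\neq k_S$.
\end{proof}

The orbits of $\langle T\rangle$ on $V\Gamma$, joined when there is an arc between them, form a simple graph $\overline\Gamma$ of valency $4$. We shall also use the following observation.
\begin{equation}\label{odd}
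\text{If $m=3$ and $T$ fixes $AA^*-4I$, then $|V\Gamma|$ is even.}
\end{equation}
Indeed, on a nontrivial eigenspace of $T$, which has dimension $|V\Gamma|/3$, the matrix $TA$ has square $4I$ and trace $0$.

\subsection{The case $A\in A^2$}

\begin{prop}\label{pD1}
If $A\in A^2$, then $\Gamma$ is as in Theorem {\rm\ref{main} (iii)}.
\end{prop}
\begin{proof}
The map $R\mapsto T^2R^*$ preserves the coefficients in $A^2$ and interchanges $A$ and $TA$. By Lemma \ref{basic} (i), $A^2=4T+A+TA+\mu C$ for a further relation $C$ with $\mu k_C=4$. If $m=2$, then \eqref{beta} gives $C\in\{T,A,A^*\}$, which is impossible as $A^*=TA$. So Lemma \ref{cherry}, with $S=B$ and $E=T^{-1}C$, shows that either $TC=C$, or $m=3$ and $C=T^2A$. In the latter case $|V\Gamma|=15$, contrary to \eqref{odd}.

Hence $TC=C$, so $m=k_C=4$ and $CA=\sum_jT^jA$. Thus $|V\Gamma|=24$ and $\overline\Gamma$ is the octahedron. Label the vertices $(u,i)$, with $u\in V\overline\Gamma$ and $i\in\Z_4$, so that $T(u,i)=(u,i+1)$. The arcs have the form $(u,i)\to(v,i+\varphi(u,v))$, where $\varphi(u,v)+\varphi(v,u)=1$. So $\psi=2\varphi-1$ is an antisymmetric function with values in $\Z_8$.

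For the two triangles $uwv$ on an edge $uv$, the formula for $A^2$ shows that $\psi(u,w)+\psi(w,v)+\psi(v,u)$ takes the values $1$ and $-1$. After a reflection of the octahedron if necessary, $\psi$ therefore sums to $1$ around every positively oriented face. The faces span the cycle space, so $\varphi$ is unique up to relabelling within the orbits. As (iii) satisfies the hypotheses, it is isomorphic to $\Gamma$.
\end{proof}

\subsection{The case $A\notin A^2$}

Here $TA\notin A^2$, so $\alpha(TA)=3$ and $T^2\notin A^3$. If $m=2$, then \eqref{beta} gives $A_2=A^*=TA$, a contradiction. Hence $m\in\{3,4\}$ and $\alpha(T^2)=4$. Let $\mathcal Y$ be the set of relations other than $I$ in $AA^*=T^{-1}A^2$. It is closed under transposition.

\begin{prop}\label{pD2}
If $A\notin A^2$ and $m=3$, then $\Gamma$ is as in Theorem {\rm\ref{main} (iv)}.
\end{prop}
\begin{proof}
The relation $T$ is $(2,4)$, and $Q=TA$ is the symmetric relation $(3,3)$. Since $A^3=Q^3$ is symmetric, every relation in it has $\alpha,\beta\leq3$. By \eqref{beta}, each $TY$ with $Y\in\mathcal Y$ is one of $(2,1),(2,2),(2,3)$. So $|\mathcal Y|\leq6-g$.

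Suppose $\mathcal Y=\{Y\}$. Then $TY=A_2$ has valency $12$, and $g\in\{4,5\}$. If $g=5$, then $YQ=3Q+\mu(TY+T^2Y)$ for an integer $\mu$, and the row sums give $48=12+24\mu$, which is impossible. If $g=4$, then $TY$ is symmetric, so $TY=Y$, and $YQ$ involves only $A,A^*,Q,Y$. Thus $|V\Gamma|=27$, contrary to \eqref{odd}.

So $|\mathcal Y|\geq2$, and the members of $\mathcal Y$ have valency dividing $8$. If there were no relation $(2,2)$, then $g=3$ and $\mathcal Y=\{Q,Y\}$, where $Y\neq Q$ is symmetric and occurs in $A^3$. This is impossible, so let $C$ be the relation $(2,2)$. Then $T^2C$ and $TC$ are mutually transposed members of $\mathcal Y$, and they are distinct as $3\nmid k_C$. By Lemma \ref{basic} (i) there is a third member. So $g=3$ and
\[
Q^2=4I+Q+\mu(T+T^2)C,\qquad \mu k_C=4 .
\]
The relations $T^j,T^jQ,T^jC$ include all those in $Q^3$, so they are all the relations. The graph $\overline\Gamma$ is strongly regular with parameters $(5+k_C,4,1,2\mu)$. Its number of edges is divisible by $3$ and $\mu\leq2$, so $k_C=4$. Hence $\overline\Gamma$ is the $3\times3$ grid, on $\Z_3^2$.

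The graph $Q$ is a cover of $\overline\Gamma$ given by an antisymmetric function $\varphi$ with values in $\Z_3$. By the formula for $Q^2$, the sum of $\varphi$ is zero around each triangle and nonzero around each unit square. The sums for the three squares in a row or column add up to zero, so they are equal. After a reflection if necessary, all nine equal $1$. The triangles and unit squares span the cycle space, so $\Gamma$ is unique. It is therefore (iv).
\end{proof}

\begin{prop}\label{pD3}
If $A\notin A^2$, then $m\neq4$.
\end{prop}
\begin{proof}
Suppose $m=4$ and put $s=\beta(T)=\alpha(T^3)$. The distinct relations $T,T^3,TA,T^2A$ are $(2,s),(s,2),(3,s-1),(s-1,3)$. So $s\geq5$.

For $Y\in\mathcal Y$ we have $T^2Y\in A^4$ and $T^3\in T^2YA^2$. So $s-2\leq\alpha(T^2Y)\leq4$, and the same holds for $\beta$. As $T^2$ is $(4,4)$, we get $s=5$. Also $T^2Y\neq TA,T^2A$, since $A,TA\notin A^2$. Hence $T^2Y$ is $(3,3)$. Thus $\mathcal Y=\{Y\}$, $k_Y=12$ and $TY\neq Y$.

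From $T^2Y\in A^3=4TA+TYA$ we obtain $N(Y)=\{B,\tau Y,\tau^{-1}Y,E\}$. By Lemma \ref{cherry}, $TE=E$ or $T^2Y=Y$. If $TE=E$, then $\tau^3E$ is a symmetric relation in $A^3$. So it is $TY$ or $T^2Y$, but $T$ fixes neither. If $T^2Y=Y$, then $E=T^2B$, and the relations of $\Gamma$ are $T^j,T^jA,Y,TY$. Then $\overline\Gamma$ is strongly regular with parameters $(11,4,0,2)$. Its eigenvalues $-1\pm\sqrt3$ would each have multiplicity $5$, and its trace would be $-6$.
\end{proof}

Theorem \ref{main} follows from Propositions \ref{pC1}, \ref{pC2}, \ref{pD1}, \ref{pD2} and \ref{pD3}.

\section{Proof of Lemma \ref{order}}

\subsection{Properties of the diagram}

In this section all paths lie in $\Delta$ and do not backtrack. The \emph{type} of a path from $x$ to $y$ is $[x,y]$. The members of $N(R)$ of lengths $|R|-1$ and $|R|+1$ are the \emph{predecessors} and \emph{successors} of $R$; they are counted with multiplicity. Let $c(R)$ be the number of predecessors, and call $R$ \emph{pure} if $c(R)\leq1$.

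Write $R\leq S$, and say that $S$ \emph{contains} $R$, if $|R|+d(R,S)=|S|$. Otherwise $S$ is \emph{free of} $R$. The type of a geodesic contains the types of its subpaths. Put
\[
D(S,S')=\{U\in H\mid d(U,S)<d(U,S')\}.
\]

\begin{lemma}\label{mono}
\begin{itemize}
\item[\rm(i)] Let $\mathcal W\subseteq\mathcal R$ be closed downwards and let $R\leq S$. Then $S$ has at most as many successors in $\mathcal W$ as $R$ has. In particular $c(R)\leq c(S)$. If $R$ has at most one successor in $\mathcal W$, then the members of $\mathcal W$ containing $R$ form a chain, and at most one of them lies in $H$.
\item[\rm(ii)] Let $R\leq U\in H$. Then $UR^*\leq U$. The map $S\mapsto US^*$ sends the successors of $R$ contained in $U$ onto the predecessors of $UR^*$, and the predecessors of $R$ onto the successors of $UR^*$ contained in $U$.
\item[\rm(iii)] Let distinct $U_1,U_2\in H$ contain a common non-pure relation. Then they contain a common relation $R$ with exactly two successors $R_1,R_2$, where $R_i\leq U_j$ if and only if $i=j$. The relation $S_i=U_iR^*$ is pure, and $U_iR_{3-i}^*$ is its only successor not contained in $U_i$.
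\item[\rm(iv)] If $S\neq S'$ and three members of $N(S)$ are adjacent to $S'$, then $|D(S,S')|\leq1$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) We may assume $R=[x,y]$ and $S=[x,y']$, with $y'$ adjacent to $y$. If $x'$ is adjacent to $x$ and $[x',y']$ is a successor of $S$ in $\mathcal W$, then $[x',y]$ is a successor of $R$ in $\mathcal W$. For the last claim, the four neighbours of an element of $H$ coincide, so an element other than $I$ has no successor.

(ii) The map is an automorphism of the diagram interchanging $I$ and $U$.

(iii) Take a maximal common non-pure relation and apply (ii).

(iv) The proof of (i) remains valid when lengths are measured from $S'$. Then $S$ has at most one successor, and every element of $D(S,S')$ contains $S$.
\end{proof}

The next lemma is where two way distances enter. Fix $R\in\mathcal R$, and let $\gamma$ range over the $m$ residues modulo $2m$ with $\gamma\not\equiv|R|\pmod2$. For $S\in N(R)$, each $\tau^\gamma S$ is a relation of $\Gamma$.

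\begin{lemma}\label{sep}
Let $S,S'\in N(R)$ be distinct.
\begin{itemize}
\item[\rm(i)] If $l=\alpha(\tau^\gamma S)<\alpha(\tau^\gamma S')$, then $U=\tau^{l-\gamma}$ lies in $D(S,S')$ and $l=d(U,R)-1$. The same holds for $\beta$, with $U=\tau^{-l-\gamma}$. In either case we say that $U$ is \emph{used at} $\gamma$.
\item[\rm(ii)] $|D(S,S')|+|D(S',S)|\geq m/2$.
\item[\rm(iii)] Given three distinct members of $N(R)$, at least $m$ elements of $H$ are not equidistant from them.
\end{itemize}
\end{lemma}
\begin{proof}
Since $A^l=\tau^lB^l$, we have $\tau^\gamma S\in A^l$ if and only if $U=\tau^{l-\gamma}\in H$ and $d(U,S)\leq l$. In that case $d(U,S)\equiv l\pmod 2$. In (i) we thus have $d(U,S)\leq l<d(U,S')$, which forces $d(U,S)=l$ and $d(U,R)=l+1$. For $\beta$, use $(A^*)^l=\tau^{-l}B^l$.

An element $U$ determines $l$, so it is used at most once for $\alpha$ and at most once for $\beta$. Distinct relations of $\Gamma$ have distinct two way distances, so there is a use at every $\gamma$. This gives (ii). In (iii) there are at least two uses at every $\gamma$, because $d(U,\cdot)$ takes at most two values on $N(R)$.
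\end{proof}

\emph{From now on suppose $m\geq5$.} By Lemmas \ref{mono} (iv) and \ref{sep} (ii),
\begin{equation}\label{star}
\text{no two distinct relations have three distinct common neighbours.}
\end{equation}

\subsection{The first non-symmetric relation}

By Lemma \ref{sep} (ii), $|H|\geq3$. As $H$ is cyclic, at most one element of $H\setminus\{I\}$ is symmetric. Let $a\in\mathcal R$ be non-symmetric of least length $n+1$, and put $b=a^*$. Then $n\geq1$.

\begin{lemma}\label{first}
\begin{itemize}
\item[\rm(i)] $|D(a,b)|\geq m/4>1$, and at most two members of $N(a)$ are adjacent to $b$. If $a$ is pure, then $a$ and $b$ have a unique common successor $Y$, and $Y$ is symmetric.
\item[\rm(ii)] The relations properly contained in $a$ form a chain $I=B_0<\dots<B_n$ of pure relations. There are $t$ with $1\leq t\leq n$ and symmetric relations $E_t<\dots<E_n$ such that the successors of $B_i$ are all equal to $B_{i+1}$ if $i<t$, are $B_{i+1},B_{i+1},E_i$ if $t\leq i<n$, and are $a,b,E_n$ if $i=n$. Each $E_i$ occurs once in $N(B_i)$.
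\item[\rm(iii)] $N(E_n)$ consists of $B_n$, two successors $M,M^*$ and a symmetric relation, where $M$ is adjacent to $a$ but not to $b$. If $[x,y]=B_n$, and $x',y'$ are neighbours of $x,y$ with $[x',y]=E_n$ and $[x,y']=a$, then $[x',y']=M$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) As $D(b,a)=D(a,b)^{-1}$, the first sentence follows from Lemmas \ref{sep} (ii) and \ref{mono} (iv). A predecessor of $a$ is symmetric, so it has each of $a,b$ exactly once as a successor. In particular $c(a)\leq2$. A geodesic $(x_0,\dots,x_{n+1})$ of type $a$ therefore has a continuation $x_{n+2}$ with $[x_1,x_{n+2}]=b$, and $[x_0,x_{n+2}]$ is adjacent to both $a$ and $b$. If $a$ is pure, this is the required $Y$.

(ii) Suppose $c(a)=2$. Then $[x_0,x_{n+2}]$ must be a predecessor of $a$. Of the two neighbours $x_n,x_{n+2}$ of $x_{n+1}$ that are nearer to $x_0$, only $x_n$ is nearer to $x_1$. So $[x_1,x_{n+1}]$ is pure. Thus both predecessors of $a$ are pure, and the two geodesics from $x_0$ to $x_{n+1}$ form a cycle through $x_{n+2}$. Repeating the argument, the subpaths of length $n+1$ of this cycle have types $a,b$ alternately. If the two predecessors of $a$ were different, they would be the types of two consecutive subpaths of length $n$. They would then have a common predecessor besides their common successors $a,b$, contrary to \eqref{star}.

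So in all cases we have the chain $B_0<\dots<B_n$. Apply Lemma \ref{mono} (i) with $\mathcal W=\{B_0,\dots,B_n,a,b\}$, and let $t$ be least such that $B_t$ has only two successors in $\mathcal W$. For $i\geq t$ let $E_i$ be the third successor of $B_i$, which is symmetric by uniqueness. For $i>t$, continue a geodesic of type $B_i$ in the three possible ways and delete its first vertex. The two continuations in $\mathcal W$ give $B_i$, so the third gives $E_{i-1}$. Hence $E_{i-1}<E_i$.

(iii) As $z$ runs over the neighbours of $x$, $[z,y']$ runs over $N(a)$. It is adjacent to $b$ when $[z,y]$ is $B_{n-1}$ or $b$. By (i), $[x',y']$ is not adjacent to $b$. So it is non-symmetric, and hence a successor of $E_n$. There is room for only one non-symmetric pair in $N(E_n)$.
\end{proof}

Put $e=E_t$ and $K=k_{B_t}$. Every element of $H\setminus\{I\}$ contains $B_t$ and at least one of $a,b,e$. We record two facts.
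\begin{itemize}
\item[(F1)] A pure relation $S\geq B_n$ has a successor containing $b$. Indeed, a geodesic of type $S$ ends with a subpath of type $B_n$.
\item[(F2)] If $e$ is pure, then only the identity of $H$ fixes $B_t$, and consequently at most four elements of $H$ fix $e$. Indeed, for $1\leq i\leq t$, $B_{i-1}$ is the unique member of $N(B_i)$ of least valency, by \eqref{val}.
\end{itemize}

\begin{lemma}\label{V}
At most one $V\in H\setminus\{I\}$ is free of $b$ and $e$. Suppose that $V$ exists.
\begin{itemize}
\item[\rm(i)] The relations free of $b$ and $e$ form a chain $B_0<\dots<B_n\leq\dots\leq VB_n<\dots<VB_0$, the \emph{$V$-chain}. Its pure members are those up to $VB_n$, and its members from $B_n$ to $VB_n$ have equal valencies.
\item[\rm(ii)] An element of $H\setminus\{I,V,V^{-1}\}$ that is free of $e$ contains $a$ and $b$. If $a$ is pure, it also contains $Y$.
\end{itemize}
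\end{lemma}
\begin{proof}
Only one successor of $B_n$ is free of $b$ and $e$, so uniqueness and (i) follow from Lemma \ref{mono} (i), (ii). Uniqueness gives the first part of (ii). If $a$ is pure, at most one of its successors is free of $e$ and $Y$. So $V$ is the only element of $H$ that contains $a$ and is free of both.
\end{proof}

\begin{lemma}\label{prism}
Suppose that $e$ is pure, $V$ exists and $D(a,b)=\{V,U\}$, where $U$ is free of $b$ and contains a non-pure successor of $e$. Then $Ue\neq VB_t$.
\end{lemma}
\begin{proof}
Suppose otherwise and put $W=UV^{-1}$. Then $e=W^{-1}B_t$, and transposing gives $e=WB_t$. By (F2), $W$ is the involution $\tau^m$, and its length is odd. As $m\leq8$ by Lemma \ref{first} (i), we get $m\in\{5,7\}$ and $|H|=2m$. Since $W$ interchanges $B_t$ and $e$, exactly $m$ elements of $H$ are free of $e$. Choose one, $U_1\notin\{I,V,V^{-1}\}$, and put $U_2=U_1^{-1}$. As $W$ contains $e$, we have $U_1\neq U_2$.

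We claim that if $S\geq B_t$ is pure and free of $e$, then $WS$ is a successor of $S$ containing $e$. After transposing if necessary, $S$ lies in the $V$-chain, and we may assume $S>B_t$. The relations between $e=WB_t$ and $U=WV$ form the chain of the $WS'$ with $B_t\leq S'\leq V$. So $WS$ is not pure, yet it has only one predecessor containing $e$. Another predecessor is free of $b$ and $e$ and has length $|S|$, so it is $S$. This proves the claim.

By Lemma \ref{V} (ii), Lemma \ref{mono} (iii) applies to $U_1,U_2$. Each $S_i$ has a successor not contained in $U_i$, so $S_i\geq B_t$. By the claim, this successor is $WS_i$. Hence $WR=R_{3-i}$ for both $i=1$ and $i=2$, a contradiction.
\end{proof}

\subsection{The case $t<n$}

Here $N(E_n)=\{B_n,E_{n-1},M,M^*\}$. So for $t<i\leq n$ the predecessors of $E_i$ are $B_i$ and $E_{i-1}$, and $k_{E_i}=k_{B_i}=2^{i-t}K$. By \eqref{val}, $E_{i+1}$ occurs twice in $N(E_i)$ for $t<i<n$, and $E_{t+1}$ occurs $2c(e)$ times in $N(e)$. Thus $e$ is pure and has just one successor other than $E_{t+1}$. By Lemma \ref{mono} (i), the pure relations containing $e$ have valency $K$. Likewise, an element of $H$ that contains $e$ but not $E_{t+1}$ is unique, hence symmetric.

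Every other element of $H\setminus\{I\}$ contains $B_n$, and it contains $E_n$ if it contains $e$. So $D(a,b)$ consists of the elements that contain $a$ and are free of $b$. At most one of these contains $e$, since $M^*$ contains $b$. Therefore $V$ exists and $D(a,b)=\{V,U\}$ with $E_n\leq U$.

By Lemma \ref{mono} (ii), $S=UE_n$ is pure. Its valency is $k_{B_n}>K$, so it lies in the $V$-chain and contains $B_n$. Its successors contained in $U$ are $UB_n$ and $UE_{n-1}$, and the third contains $b$ by (F1). As $UB_n$ has two different predecessors $Ub$ and $UE_n$, the next member of the $V$-chain is $UE_{n-1}$. It has $S$ twice as a predecessor, so $UE_{n-1}=VB_{n-1}$. If $UE_i=VB_i$ with $t<i<n$, then comparing the neighbours of least valency gives $UE_{i-1}=VB_{i-1}$. Hence $Ue=VB_t$, contrary to Lemma \ref{prism}.

\subsection{The case $t=n$}

Now every path of length $t+1$ has one of the types $a,b,e$, which we call \emph{letters}. The \emph{word} of a path lists the types of its subpaths of length $t+1$. A path can be extended at either end by any given letter, in exactly one way. Reversing a path reverses its word and interchanges $a$ and $b$. Write $N(e)=\{B_t,M,M^*,Z\}$. By Lemma \ref{first} (iii), the words $ea,eb,ee$ have types $M,M^*,Z$.

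An element of $H$ that contains $e$ but neither $M$ nor $M^*$ is unique, hence symmetric. Let $\mathcal A$ be the set of elements of $H$ that contain $a$ and $e$ and are free of $b$. They all contain $M$. Moreover $D(a,b)$ consists of $\mathcal A$ together with $V$, if $V$ exists. So $\mathcal A\neq\emptyset$.

Call $U\in H$ \emph{full} if it contains all three letters. Then
\begin{equation}\label{nonfull}
\text{if $S\leq U$, $U$ is not full and $c(S)\geq3$, all predecessors of $S$ are equal.}
\end{equation}
Indeed, $US^*$ has at least three successors contained in $U$, so it is some $B_i$ with $i<t$.

By \eqref{nonfull}, the predecessors of $M$ are $a$ and $e$, once each. If $c(e)=2$, then both possible first steps of a geodesic of type $M$ could be combined with the initial letter $e$. The word $ee$ would then have type $M$. So $e$ is pure and $k_M=k_e=K$. We reach a contradiction in six steps.

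\medskip
\noindent\textbf{Step 1.} \emph{The letter $a$ is pure.}

Suppose $c(a)=2$. Then $N(a)=\{B_t,B_t,M,M\}$ by \eqref{val}. So the non-full elements of $H\setminus\{I\}$ are those of $\mathcal A\cup\mathcal A^{-1}$ and at most one element $U_0$ free of $a$ and $b$. The pure relations containing $B_t$ form a chain, so they are symmetric.

Apply Lemma \ref{mono} (iii) to any distinct $U_1,U_2\in\mathcal A$. The element $W=U_1U_2^{-1}$ sends $S_2$ to $S_1$, and by transposition it sends $S_1$ to $S_2$. If $S_1<S_2$, then $W$ reverses the chain between them. So it sends the predecessor $U_2R_2^*$ of $S_2$ to a pure successor $U_1R_2^*$ of $S_1$. But this successor contains $b$ by (F1), a contradiction. Hence $S_1=S_2$, and all elements of $\mathcal A$ have the same length, say $l+t+1$.

Apply Lemma \ref{sep} with $R=B_t$ to the three letters. There are at least $m-2$ residues $\gamma$ at which $U_0$ is not used; fix one. If $\alpha$ is not constant on $\tau^\gamma a,\tau^\gamma b,\tau^\gamma e$, then an element of $\mathcal A\cup\mathcal A^{-1}$ is used. So the least value is $l$, and it is attained by $\tau^\gamma e$ and one of the other two. The same holds for $\beta$. The three two way distances are distinct, so neither $\alpha$ nor $\beta$ is constant, and $\tau^\gamma e$ is the relation $(l,l)$. As $m-2>m/2$, it follows that $Te=e$. Then $T\in H$, and this contradicts (F2).

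\medskip
\noindent\textbf{Step 2.} \emph{For distinct letters $u,v$, a path with word $uv$ is a geodesic. There is exactly one other geodesic with the same ends, and its word is $vu$.}

The words $ab$ and $ba$ have type $Y$. By Lemma \ref{first} (i), the types of $ae$ and $aa$ are not adjacent to $b$. So $ae$ has type $M$, which occurs once in $N(a)$ by \eqref{val}. Thus $N(a)=\{B_t,Y,M,X\}$, where $X$ is the type of $aa$ and all predecessors of $X$ equal $a$.

It remains to show that $c(Y)=2$. The elements of $D(B_t,Y)$ are free of $a$ and $b$, and those of $D(Y,B_t)$ contain $Y$. If $c(Y)=4$, these sets have at most $2$ and $0$ elements. If $c(Y)=3$, then $Y=Z$, and each has at most one element. Both contradict Lemma \ref{sep} (ii). So $c(Y)=2$. It follows also that all predecessors of $Z$ equal $e$.

\medskip
\noindent\textbf{Step 3.} \emph{Some path with word $aeb$ or $bae$ is a geodesic.}

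Suppose not. By reversal, no path with word $eba$ is a geodesic either. Two geodesics with words $ae$ and $ea$ and the same ends form a cycle. By Step 2, the only non-geodesic continuation of a word $uv$ with $u\neq v$ runs back along the other geodesic. So the word read around the cycle is $aebaeb\cdots$. But the second geodesic, read backwards, has word $be$, a contradiction.

\medskip
By Step 3, $M$ has a successor $F$ containing $b$. Hence $\mathcal A=\{U\}$ for a single $U$, which contains the other successor $M_1$ of $M$. So $V$ exists and $D(a,b)=\{V,U\}$.

Given a pair in $M$, extend its two geodesics by the step leading to $F$, and let the words be $ae\xi$ and $ea\eta$. Call $(\xi,\eta)$ the \emph{signature} of the pair. The step leading to $M_1$ gives words $ae\xi_1$ and $ea\eta_1$ with
\begin{equation}\label{sig}
\xi_1\in\{a,e\}\setminus\{\xi\},\qquad\eta_1\in\{a,e\}\setminus\{\eta\},\qquad(\xi_1,\eta_1)\neq(e,a).
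\end{equation}
The last condition holds by \eqref{nonfull}, since otherwise $M_1$ has predecessors $M,Z,X$. Note also that if a path with word $uvv$ is not a geodesic, then the type of $vv$ is not pure.

\medskip
\noindent\textbf{Step 4.} \emph{No pair has signature $(b,e)$.}

Otherwise $\xi_1=\eta_1=a$ by \eqref{sig}. So $M_1$ has predecessors $M$ and $X$, and some path with word $aee$ is not a geodesic. Hence $Z$ is not pure and $k_Z<K$. Also $F$ is adjacent to $M$ and $M^*$, so by \eqref{star} it is not adjacent to $Z$.

The relation $S=UM^*$ is pure. Its successors are $Ub$ and $Ue$, which are contained in $U$ and have valency $K$, and $UF^*$. Thus $S\geq B_t$. We have $S\neq B_t$, since otherwise $M_1=UB_{t-1}$ would have equal predecessors. Further, $S\neq e$ as $k_Z<K$, and $e$ has no pure successor. So $S$ lies in the $V$-chain and contains $a$. Appending $b$ to $S$ gives $UF^*$, and $Ub$ has two different predecessors $UM^*$ and $UX^*$. So the next member of the $V$-chain is $Ue$. It has valency $K$, so it is pure.

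The successors of $Ue$ are $UB_t$, $UM$ and $UZ$. The one obtained by appending $b$ is adjacent to $UF^*$ and is not contained in $U$, so it is $UM$. As $UB_t$ has two different predecessors, the next member of the $V$-chain is $UZ$. Its valency is less than $K$, so $Ue=VB_t$. This contradicts Lemma \ref{prism}.

\medskip
\noindent\textbf{Step 5.} \emph{The only non-symmetric elements of $H$ free of $e$ are $V$ and $V^{-1}$.}

Suppose $U_1$ is another. Both $U_1$ and $U_1^{-1}$ contain $Y$. By Lemma \ref{mono} (i), each successor of $Y$ is contained in one of them, and so is free of $e$. Thus no path with word $bae$ or $eab$ is a geodesic. By Steps 3 and 4, some pair has signature $(b,a)$. So $F$ is adjacent to $M,M^*,X$. Then $F^*$ is also a successor of $M$ containing $b$. Hence $F=F^*$ and $N(F)=\{M,M^*,X,X^*\}$.

Let $X^+$ follow $X$ in the $V$-chain. Take $[x,y]=X$ and neighbours $x',y'$ of $x,y$ with $[x',y]=F$ and $[x,y']=X^+$. Then $[x',y']\in N(F)$ has length $t+2$, so $X^+$ is not pure. The non-pure members of the $V$-chain have at most one successor, so $X$ is pure. Thus $X=VB_t$.

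Let $Y_1$ be the type of a path with word $aab$. It is a successor of both $X$ and $Y$. The neighbours $F$ and $Y_1$ of $X$ have the form $Vu$ and $Vv$ for distinct letters $u,v$. So they have a common neighbour other than $X$, which lies in $\{M,M^*,X^*\}$. Then $Y_1$ has three different predecessors, contrary to \eqref{nonfull}.

\medskip
\noindent\textbf{Step 6.} \emph{The final contradiction.}

The non-full elements of $H\setminus\{I\}$ are $V^{\pm1}$, $U^{\pm1}$ and possibly the involution. By Lemma \ref{sep} (iii), all five occur and $m=5$. So $|H|=10$, and there are four full elements, all non-symmetric. At least two of them contain $M$. These contain $F$, because $U$ is the only element of $H$ that contains $M$ and is free of $F$. By Lemma \ref{mono} (i), $c(F)=2$.

For a pair with signature $(\xi,\eta)$, the two predecessors of $F$ are therefore the types of $e\xi$ and $a\eta$. One is $M$ and the other contains $b$. By Step 4, $(\xi,\eta)=(a,b)$, and \eqref{sig} gives $\xi_1=\eta_1=e$. So some path with word $eaa$ is not a geodesic, and $X$ is not pure. Hence $a=VB_t$, $X=VB_{t-1}$ and $B_t=Vb$. It follows that $Y\in\{V^2B_t,Ve\}$. As $Y$ is symmetric, $V^4B_t=B_t$ or $V^2e=e$. But $V^2$ has order $5$, contrary to (F2).

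This completes the proof of Lemma \ref{order}.\hfill$\Box$

\begin{table}[ht]
\centering
\caption{Two way distances in the digraphs (iii)--(vi) of Theorem \ref{main}}
\medskip
\begin{tabular}{|c|l|l|}\hline
$\Gamma$ & Sets & Two way distances from the identity\\\hline
(iii) & $T,\ T^2,\ T^3,\ C$ & $(2,4),\ (3,3),\ (4,2),\ (2,2)$\\
 & $A,\ TA,\ T^2A,\ T^3A$ & $(1,3),\ (2,3),\ (3,2),\ (3,1)$\\\hline
(iv) & $T,\ T^2$ & $(2,4),\ (4,2)$\\
 & $A,\ TA,\ T^2A$ & $(1,2),\ (3,3),\ (2,1)$\\
 & $C,\ TC,\ T^2C$ & $(2,2),\ (3,2),\ (2,3)$\\\hline
(v) & orbits of $\be_1,\ -\be_1,\ \be_1+\be_2,\ \be_1-\be_2$ & $(1,2),\ (2,1),\ (2,2),\ (3,3)$\\\hline
(vi) & vectors with $i$ ones and $j$ twos & $(i+2j,\,2i+j)$\\\hline
\end{tabular}
\end{table}

\end{document}
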